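\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\EXP{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\eps{\varepsilon}
\def\tX{{\tilde X}}

\title[The CLT for measures carried by a stochastic flow]
{A Short Proof of the Central Limit Theorem for Measures Carried by a
Stochastic Flow.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dolgopyat, Kaloshin and Koralov proved that almost every realization of a
nondegenerate measure-preserving stochastic flow satisfies the central limit
theorem with respect to a given initial measure of finite energy. We give a
short proof of their theorem. Up to a compensating factor, the random
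characteristic function is a martingale, and its variance is controlled by a
single time average along the two-point motion.
\end{abstract}
\maketitle

\section{Introduction.}

This paper concerns the spreading of a passive tracer in a random
incompressible flow. All particles of the tracer are driven by the same noise,
and an observer sees just one realization of it. Dolgopyat, Kaloshin and
Koralov \cite{DKK} showed that in a nondegenerate periodic flow without drift
the observer nevertheless sees, with probability one, a Gaussian cloud of size
$\sqrt t$. The tracer may start on a curve, or even on a fractal of
arbitrarily small positive dimension. Our purpose is to prove this result, the
main theorem of \cite{DKK}, by a much shorter argument.

The original proof has two parts. The first obtains exponential mixing of the
two-point motion from the escape estimates of Baxendale \& Stroock \cite{BS},
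an induced Markov chain, and the analytic continuation of a resolvent. The
second cuts $[0,t]$ into $t^{1/3}$ blocks and follows the characteristic
function from block to block. This takes almost sure equidistribution, a bound
on the energy of the transported measure, and seven further lemmas.

Both parts have been revisited. Bedrossian, Blumenthal \& Punshon-Smith
\cite{BBP} and Gess \& Yaroslavtsev \cite{GY} obtain two-point mixing from
Harris' theorem, with a Lyapunov function built from the principal
eigenfunction of a twisted semigroup. For random diffeomorphisms, with volume
as the initial measure, DeWitt \& Dolgopyat \cite{DD} deduce the almost sure
Central Limit Theorem (CLT) from two-point mixing together with an annealed
two-point CLT having a polynomial rate; see also Ayyer, Liverani \& Stenlund
\cite{ALS}. Auer \cite{Au} starts instead from mixing of all orders. Isotropic
Brownian flows were treated by Cranston \& Le Jan \cite{CL} and Dimitroff \&
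Scheutzow \cite{DS}.

The point of the present proof is that {\it a law of large numbers for the
two-point motion, with a very weak rate, already implies the almost sure CLT}
(Proposition \ref{mart}). As a result:
\begin{itemize}
\item No annealed CLT, almost sure mixing estimate, block decomposition or
tightness estimate is needed.
\item One application of Doob's inequality passes from the times $2^n$ to all
real times.
\item No spectral theory is used. The law of large numbers is proved in full,
along the lines of Harris' theorem, with a Lyapunov function that comes from a
Poisson equation.
\end{itemize}
Besides standard stochastic calculus and the existence of stochastic flows
\cite{Ku}, we rely only on three classical facts about hypoelliptic
diffusions, stated in Section \ref{prep}.

The individual devices are known, and our contribution is the way they are
combined. The reduction of an additive functional to a martingale is that of
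Gordin \& Lif\v sic \cite{GL}. Averaged exponential martingales were used for
directed polymers by Bolthausen \cite{Bo} and for branching random walks by
Biggins \cite{Bi}. Variance bounds from two copies, summed along a geometric
sequence of times, appear in Bolthausen \& Sznitman \cite{BSz}. Lemma
\ref{harris} is Harris' theorem, proved with the weighted norm of Hairer \&
Mattingly \cite{HM}; see also \cite{CM}. The idea of correcting the logarithm
of the distance by a function of the direction goes back to Khasminskii
\cite{Kh} and to \cite{BS}; see \cite{BR} for a recent use of such a
corrector.

The theorem is stated in Section \ref{statement} and proved in Sections
\ref{averages} and \ref{clt}. Section \ref{diss} applies the same argument to
dissipative flows.

\section{The Central Limit Theorem and periodic flows.}
\label{statement}

\subsection{Assumptions on the flow.}

Let $M$ be a smooth compact connected Riemannian manifold without boundary,
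with distance $d$ and normalized volume $\mu$. We write $\mu(f)=\int f\,d\mu$,
and similarly for other measures. Smooth vector fields $X_0,\dots,X_m$ and a
standard Brownian motion $\theta=(\theta_1,\dots,\theta_m)$ define a flow of
diffeomorphisms $x\mapsto x_t$ by
\begin{equation}\label{SF}
dx_t=\sum_{k=1}^m X_k(x_t)\circ d\theta_k(t)+X_0(x_t)\,dt,\qquad x_0=x.
\end{equation}
The generator of $x_t$ is $L=\frac12\sum_{k=1}^mX_k^2+X_0$.

The two-point motion $(x_t,y_t)$ lives on
$M^{(2)}=\{(x,y)\in M\times M:x\ne y\}$ and is driven by the fields
$(X_k,X_k)$. The direction $Dx_t\,v/|Dx_t\,v|$ of a tangent vector lives on
the unit tangent bundle $SM$ and is driven by fields $\tX_k$. Explicitly, if
$\phi_s$ is the deterministic flow of $X_k$, we put, for $v\in SM$,
\[
\tX_k(v)=\frac d{ds}\Big|_{s=0}\frac{D\phi_sv}{|D\phi_sv|},\qquad
g_k(v)=\frac d{ds}\Big|_{s=0}\log|D\phi_sv|=\langle\nabla_vX_k,v\rangle.
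\]
The assumptions are those of \cite{DKK}.

(A) ({\it incompressibility}) Almost surely the maps $x\mapsto x_t$ preserve
$\mu$.

(B) ({\it one point}) The Lie algebra generated by $X_1,\dots,X_m$ spans every
tangent space of $M$.

(C$_2$) ({\it two points}) The same holds for $(X_1,X_1),\dots,(X_m,X_m)$ on
$M^{(2)}$.

(D) ({\it directions}) The same holds for $\tX_1,\dots,\tX_m$ on $SM$.

Let $\tilde\mu$ be the stationary probability measure on $SM$. The top
Lyapunov exponent is given by Carverhill's formula \cite{Ca}:
\[
\lambda_1=\lim_{t\to\infty}\frac1t\log|Dx_t\,v|=\tilde\mu(R),\qquad
R=g_0+\frac12\sum_{k=1}^m\tX_kg_k.
\]

(E) ({\it expansion}) $\lambda_1>0$.

We record two consequences. First, (A) and (E) are incompatible on a circle.
Hence $\dim M\ge2$, and both $SM$ and $M^{(2)}$ are connected. Second, for
smooth $f$ the process $\int f(x_t)\,d\mu(x)$ is constant by (A), while its
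martingale part is $\sum_k\mu(X_kf)\theta_k(t)$. Hence
\begin{equation}\label{div}
\mu(X_kf)=0,\qquad k=1,\dots,m.
\end{equation}

\subsection{Statement of the CLT for measures.}

Given smooth functions $\alpha_1,\dots,\alpha_m$ and $a$ on $M$, consider the
additive functional
\[
A_t(x)=\sum_{k=1}^m\int_0^t\alpha_k(x_s)\circ d\theta_k(s)
+\int_0^ta(x_s)\,ds.
\]
It is a component of a stochastic flow on $M\times\R$, and we take the version
that is continuous in $(t,x)$. Its It\^o drift is
$\hat a=a+\frac12\sum_kX_k\alpha_k$.\footnote{The factor $\frac12$ is missing
from $R$ and $\hat a$ in the 2001 preprint of \cite{DKK}. This affects neither
the meaning of $\lambda_1$ as a growth rate nor, by (\ref{div}), condition
(F).}

(F) ({\it centering}) $\mu(\hat a)=0$ and $\mu(\alpha_k)=0$ for
$k=1,\dots,m$.

Let $\nu$ be a probability measure on $M$ of finite energy, that is,
\begin{equation}\label{energy}
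I_p(\nu)=\iint\frac{d\nu(x)\,d\nu(y)}{d(x,y)^p}<\infty
\quad\text{for some }p>0.
\end{equation}
For a fixed realization $\theta$, let $\cM_t^\theta$ be the image of $\nu$
under $x\mapsto A_t(x)/\sqrt t$.

\begin{theorem}[{\cite[Theorem 3]{DKK}}]\label{main}
Assume (A) through (F) and (\ref{energy}). Then, almost surely,
$\cM_t^\theta$ converges weakly as $t\to\infty$ to the centered Gaussian
measure of variance
\begin{equation}\label{variance}
D(A)=\sum_{k=1}^m\int_M(\alpha_k+X_ku)^2\,d\mu,
\end{equation}
where $u$ is a smooth solution of $Lu=-\hat a$. Moreover,
$\EXP A_t(x)^2/t\to D(A)$ for every $x$.
\end{theorem}

A Gaussian measure of variance zero is understood to be a point mass.

\subsection{Periodic flows.}

Suppose that the $X_k$ are vector fields on $\R^N$ with a common lattice of
periods. Assume that the induced flow on the torus satisfies (A) through (E),
and that (F) holds componentwise for $\alpha_k=X_k$, $a=X_0$.

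\begin{corollary}
Let $\nu$ be a compactly supported probability measure of finite energy on
$\R^N$. Almost surely, the image of $\nu$ under $x\mapsto x_t/\sqrt t$
converges weakly to a nonrandom centered Gaussian measure.
\end{corollary}

{\it Proof:} The limit found below does not depend on $\nu$. So we may cut
$\nu$ into finitely many pieces and assume that its support projects
isometrically to the torus. Apply Theorem \ref{main} to the countably many
functionals $\ell\cdot(x_t-x)$, $\ell\in\Q^N$. By (\ref{variance}) their
variances are the values of a nonnegative quadratic form $D(\ell)$. The
coordinate directions give tightness. The characteristic function of any limit
point equals $e^{-D(\ell)/2}$ on $\Q^N$, and hence everywhere. Q.E.D.

\section{Time averages of the one-point and two-point motions.}
\label{averages}

\subsection{Plan of the proof.}

Up to a bounded error, $A_t(x)$ is a martingale
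$\int_0^t\beta(x_s)\cdot d\theta(s)$, where $\beta:M\to\R^m$ has zero mean.
The covariation of the martingales started at $x$ and $y$ is
$\int_0^t\beta(x_s)\cdot\beta(y_s)\,ds$. The results of this section show that
it is asymptotic to $D(A)t$ when $x=y$, and of order at most $\sqrt t$ in mean
when $x\ne y$. Section \ref{clt} derives the theorem from these two facts.

\subsection{Preparatory lemmas.}\label{prep}

Let $S$ be any of the spaces $M$, $SM$, $M^{(2)}$. Denote by $z_t$ the
diffusion on $S$, by $Y_0,\dots,Y_m$ its driving fields, by
$\cL=\frac12\sum_{k=1}^mY_k^2+Y_0$ its generator, and by $P_t$ its transition
kernel. It has a stationary measure $\pi$, equal to $\mu$, $\tilde\mu$ or
$\mu\times\mu$, respectively. Since $S$ is connected and $Y_1,\dots,Y_m$
satisfy the bracket condition, the following classical results apply.

(H1) A distribution $u$ is smooth whenever $\cL u$ is smooth \cite{Ho}.

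(H2) For $t>0$ the kernel $P_t$ has a density $p_t(z,z')$ with respect to
volume, which is continuous in $(z,z')$ \cite{Ho,IK}.

(H3) $P_t(z,U)>0$ for all $t>0$, $z\in S$ and nonempty open $U\subset S$. This
is the support theorem \cite{SV} combined with Chow's theorem \cite{Ch}.

\begin{lemma}\label{harris}
Let $V\ge1$ be a continuous function on $S$ with compact sublevel sets and
$\pi(V)<\infty$. Suppose that for some $b,c>0$
\begin{equation}\label{drift}
P_tV\le e^{-ct}V+b\qquad\text{for all }t\ge0.
\end{equation}
Then there are $C,\gamma>0$ such that, for all bounded measurable $f$,
\[
|P_tf(z)-\pi(f)|\le Ce^{-\gamma t}\,V(z)\sup|f|.
\]
\end{lemma}

{\it Proof:} Fix $\tau$ with $e^{-c\tau}=1/2$, and put $P=P_\tau$ and
$K=\{V\le16b\}$. By (H2), $p_{\tau/2}$ has a positive lower bound on some
product $U\times U'$ of nonempty open sets. The function
$P_{\tau/2}(\cdot,U)$ is positive by (H3) and lower semicontinuous by (H2), so
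it has a positive lower bound on $K$. Composing these two steps gives
$\eps\in(0,1/2]$ such that
\[
P(z,\cdot)\ge\eps\rho\qquad\text{for all }z\in K,
\]
where $\rho$ is the normalized volume on $U'$.

Let $\sigma=\sigma^+-\sigma^-$ be the Jordan decomposition of a signed measure
with total mass zero and $|\sigma|(V)<\infty$. By Markov's inequality,
\[
\sigma^\pm(K)\ge\delta:=\frac{|\sigma|(1)}2-\frac{|\sigma|(V)}{16b}.
\]
Thus $\sigma P$ is the difference of the two nonnegative measures
$\sigma^\pm P-\eps\delta\rho$, whose masses add up to
$|\sigma|(1)-2\eps\delta$. Together with (\ref{drift}) this gives
\[
|\sigma P|(1)\le(1-\eps)|\sigma|(1)+\frac\eps{8b}|\sigma|(V),\qquad
|\sigma P|(V)\le b|\sigma|(1)+\frac12|\sigma|(V).
\]
In the norm $\|\sigma\|=|\sigma|(1)+\frac\eps{2b}|\sigma|(V)$ we therefore
have
\begin{equation}\label{contract}
\|\sigma P\|\le\Big(1-\frac\eps2\Big)|\sigma|(1)
+\frac34\cdot\frac\eps{2b}|\sigma|(V)\le\Big(1-\frac\eps2\Big)\|\sigma\|.
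\end{equation}
Finally, let $\sigma$ be the unit mass at $z$ minus $\pi$, so that
$\|\sigma\|\le CV(z)$. For $t=n\tau+s$ with $0\le s<\tau$, the number
$P_tf(z)-\pi(f)=(\sigma P^n)(P_sf)$ has modulus at most
$(1-\eps/2)^n\|\sigma\|\sup|f|$. Q.E.D.

\begin{lemma}\label{poisson}
Let $S$ be $M$ or $SM$, and let $f$ be smooth. Then $\cL u=\pi(f)-f$ has a
smooth solution, and $\frac1t\int_0^tf(z_s)\,ds\to\pi(f)$ almost surely for
every initial point.
\end{lemma}

{\it Proof:} Put $u_T=\int_0^T(P_tf-\pi(f))\,dt$. By Lemma \ref{harris} with
$V=1$, the functions $u_T$ converge uniformly to some $u$, and
$\cL u_T=P_Tf-f$ converges uniformly to $\pi(f)-f$. So $u$ solves the equation
as a distribution, and it is smooth by (H1). By It\^o's formula,
\[
\int_0^t\big(f(z_s)-\pi(f)\big)\,ds
=u(z_0)-u(z_t)+\sum_{k=1}^m\int_0^tY_ku(z_s)\,d\theta_k(s).
\]
Since $u$ and $Y_ku$ are bounded, the right side is $o(t)$ almost surely.
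Q.E.D.

\subsection{The two-point motion.}

Now $S=M^{(2)}$ and $Y_k=(X_k,X_k)$. We write $\tilde L$ for the generator on
$SM$.

\begin{lemma}\label{lyap}
For every sufficiently small $q>0$ there is a function $V$ on $M^{(2)}$ which
satisfies the hypotheses of Lemma \ref{harris} and the bound
$V(x,y)\le Cd(x,y)^{-q}$.
\end{lemma}

{\it Proof:} Near the diagonal we use polar coordinates
$(v,r)\in SM\times(0,r_0)$, where $v$ is based at $x$ and $y=\exp_x(rv)$. Thus
$r=d(x,y)$. Let $\phi_s$ be the flow of $X_k$, $0\le k\le m$. For small $|s|$
and $|r|$ the vector $\exp_{\phi_sx}^{-1}\big(\phi_s(\exp_xrv)\big)$ is smooth
in $(s,v,r)$ and vanishes at $r=0$. By Taylor's formula it equals
$r\,w(s,v,r)$, where $w$ is smooth and $w(s,v,0)=D\phi_sv\ne0$. In polar
coordinates, $\phi_s\times\phi_s$ is the map
\[
(v,r)\mapsto\big(w/|w|,\ r|w|\big).
\]
Differentiating at $s=0$, we see that both the field $Y_k$ and the function
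$Y_k\log r$ extend smoothly to the boundary $r=0$. There $Y_k$ is tangent to
the boundary and equals $\tX_k$, and $Y_k\log r=g_k$.

By Lemma \ref{poisson} there is a smooth $\psi$ on $SM$ with
$\tilde L\psi=\lambda_1-R$. Choose a smooth $h\ge0$ on $M^{(2)}$ such that
\[
h=-\log r-\psi(v)\qquad\text{for all small }r.
\]
Then $Y_kh$ extends smoothly to $r=0$, with boundary value $-g_k-\tX_k\psi$.
Hence $\cL h$ extends smoothly as well, with boundary value
\[
-g_0-\frac12\sum_{k=1}^m\tX_kg_k-\tilde L\psi=-R-\tilde L\psi=-\lambda_1.
\]
It follows that the functions $Y_kh$ are bounded, and that
$\cL h\le-\lambda_1/2$ outside a compact subset of $M^{(2)}$.

Let $q\in(0,1)$ be so small that $q\sum_{k=1}^m(Y_kh)^2\le\lambda_1/2$
everywhere. Put $V=e^{qh}$ and $c=q\lambda_1/4$. Outside the compact set,
\[
\cL V=qV\Big(\cL h+\frac q2\sum_{k=1}^m(Y_kh)^2\Big)\le-cV.
\]
So $\cL V\le-c(V-b)$ everywhere, for some $b>0$. The process
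$e^{ct}(V(z_t)-b)$ is then a local supermartingale which is bounded below on
bounded time intervals, and Fatou's lemma gives (\ref{drift}). Finally, $V$
lies between two positive multiples of $d(x,y)^{-q}$. Hence it has compact
sublevel sets and is integrable with respect to $\mu\times\mu$. Q.E.D.

\begin{lemma}\label{lln}
Let $V$ be as in Lemma \ref{lyap}, and let $f$ be a bounded measurable
function on $M^{(2)}$ with $\pi(f)=0$. There is a constant $C$ such that for
all $T>0$ and $x\ne y$
\[
\EXP\Big(\int_0^Tf(x_s,y_s)\,ds\Big)^2\le CT\,V(x,y).
\]
\end{lemma}

{\it Proof:} By the Markov property and Lemma \ref{harris}, the left side is
\[
2\int_0^T\!\!\int_s^T\EXP\big[f(z_s)\,P_{t-s}f(z_s)\big]\,dt\,ds
\le C'\int_0^TP_sV(x,y)\,ds.
\]
It remains to note that $P_sV\le(1+b)V$ by (\ref{drift}). Q.E.D.

\section{Proof of the CLT for measures.}\label{clt}

\subsection{A martingale estimate.}

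The next statement does not involve the flow. Let $\nu$ be any probability
measure on $M$. Let $\beta_s(x)$, $x\in M$, be adapted $\R^m$-valued processes
with $|\beta_s(x)|\le B$ for a constant $B$. Put
\[
N_t(x)=\int_0^t\beta_s(x)\cdot d\theta(s),\qquad
Q_t(x,y)=\int_0^t\beta_s(x)\cdot\beta_s(y)\,ds,
\]
and assume that $\beta_t(x)$ and $N_t(x)$ are continuous in $(t,x)$.

\begin{proposition}\label{mart}
Suppose that

(a) there is a constant $D$ such that, for every $x$, $Q_t(x,x)/t\to D$ almost
surely;

(b) $\displaystyle\sum_{n\ge1}2^{-n}\iint\EXP|Q_{2^n}(x,y)|\,
d\nu(x)\,d\nu(y)<\infty$.

\noindent Then, almost surely, the image of $\nu$ under $N_t/\sqrt t$
converges weakly as $t\to\infty$ to the centered Gaussian measure of variance
$D$.
\end{proposition}

{\it Proof:} For real $\eta$ define
\[
Z_t(x)=\exp\Big(i\eta N_t(x)+\frac{\eta^2}2Q_t(x,x)\Big),\qquad
F_t(\eta)=\int Z_t(x)\,d\nu(x).
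\]
The process $Z(x)$ is the stochastic exponential of $i\eta N(x)$, and
$|Z_t(x)|\le e^{\eta^2B^2t/2}$. So it is a martingale. By Fubini's theorem
$F(\eta)$ is a martingale too, and $F_0(\eta)=1$.

{\it The variance.} Expanding the quadratic variation of $N(x)-N(y)$, we find
\[
Z_t(x)\overline{Z_t(y)}=W_t(x,y)\,e^{\eta^2Q_t(x,y)},
\]
where $W(x,y)$ is the stochastic exponential of $i\eta(N(x)-N(y))$. In
particular $|W_t|\le e^{2\eta^2B^2t}$ and $\EXP W_t=1$. Therefore
\[
\EXP|F_T(\eta)-1|^2=\EXP|F_T(\eta)|^2-1
=\iint\EXP\big[W_T\,(e^{\eta^2Q_T}-1)\big]\,d\nu\,d\nu.
\]
Take $\eta=\xi/\sqrt T$, and use $|e^s-1|\le|s|e^{|s|}$ and $|Q_T|\le B^2T$.
With Doob's inequality this yields
\begin{equation}\label{key}
\EXP\sup_{t\le T}\big|F_t(\xi/\sqrt T)-1\big|^2
\le\frac{4\xi^2e^{3B^2\xi^2}}T\iint\EXP|Q_T|\,d\nu\,d\nu.
\end{equation}

{\it Almost sure convergence.} For positive integers $j$ and $n$ put
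\[
J_{j,n}=\int_{-2j}^{2j}\ \sup_{t\le2^n}\big|F_t(2^{-n/2}\xi)-1\big|^2\,d\xi.
\]
By (\ref{key}) and (b), $\EXP\sum_nJ_{j,n}<\infty$. So, almost surely,
$J_{j,n}\to0$ as $n\to\infty$ for every $j$. If $2^{n-1}\le t\le2^n$, the
substitution $\xi'=\xi\sqrt{2^n/t}$ shows that
\[
\int_{-j}^j\big|F_t(\xi/\sqrt t)-1\big|^2\,d\xi\le J_{j,n}.
\]
Thus, almost surely, $F_t(\xi/\sqrt t)\to1$ in $L^2_{\rm loc}(d\xi)$ as
$t\to\infty$.

{\it Removing the compensator.} Let $\chi_t(\xi)=\nu(e^{i\xi N_t/\sqrt t})$.
Since $Q_t(x,x)/t$ and $D$ lie in $[0,B^2]$,
\[
\big|F_t(\xi/\sqrt t)-e^{D\xi^2/2}\chi_t(\xi)\big|
\le\frac{\xi^2}2e^{B^2\xi^2/2}\int\Big|\frac{Q_t(x,x)}t-D\Big|\,d\nu(x).
\]
The last integral tends to zero almost surely, by (a), Fubini's theorem and
bounded convergence. Hence, on an event of probability one,
$\chi_t(\xi)\to e^{-D\xi^2/2}$ in $L^2_{\rm loc}(d\xi)$.

Every $g\in C_c^\infty(\R)$ can be written as
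$g(y)=\int\hat g(\xi)e^{i\xi y}\,d\xi$ with $\hat g$ bounded and integrable.
As $|\chi_t|\le1$, on the same event we have, for all such $g$,
\[
\nu\big(g(N_t/\sqrt t)\big)=\int\hat g(\xi)\chi_t(\xi)\,d\xi
\longrightarrow\int\hat g(\xi)e^{-D\xi^2/2}\,d\xi.
\]
This is vague convergence to the Gaussian probability measure, and therefore
weak convergence. Q.E.D.

\subsection{End of the proof.}

{\it Proof of Theorem \ref{main}:} By (F) and Lemma \ref{poisson} there is a
smooth $u$ with $Lu=-\hat a$. Let $\beta:M\to\R^m$ have the components
$\alpha_k+X_ku$. Then $\mu(\beta)=0$ by (F) and (\ref{div}), and It\^o's
formula gives
\[
N_t(x):=A_t(x)+u(x_t)-u(x)=\int_0^t\beta(x_s)\cdot d\theta(s).
\]
We apply Proposition \ref{mart} with $\beta_s(x)=\beta(x_s)$.

Condition (a), with $D=\mu(|\beta|^2)=D(A)$, is Lemma \ref{poisson} for
$f=|\beta|^2$. To check (b), note that $f(x,y)=\beta(x)\cdot\beta(y)$ has mean
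$|\mu(\beta)|^2=0$ with respect to $\mu\times\mu$. Take $q\le p$ in Lemma
\ref{lyap}. By (\ref{energy}), the measure $\nu\times\nu$ does not charge the
diagonal and integrates $V$. So Lemma \ref{lln} and the Cauchy--Schwarz
inequality give
\[
\iint\EXP|Q_T|\,d\nu\,d\nu\le\Big(CT\iint V\,d\nu\,d\nu\Big)^{1/2}
=O(\sqrt T),
\]
which implies (b).

Since $|A_t-N_t|\le2\sup|u|$, the images of $\nu$ under $A_t/\sqrt t$ and
$N_t/\sqrt t$ have the same weak limit. For the same reason,
$\EXP A_t(x)^2/t$ has the same limit as $\EXP N_t(x)^2/t=\EXP Q_t(x,x)/t$,
which is $D(A)$ by bounded convergence. Q.E.D.

\begin{remark}
The proof allows (\ref{energy}) to be weakened to
\[
\iint\log\big(2+|\log d(x,y)|\big)\,d\nu(x)\,d\nu(y)<\infty.
\]
Indeed, at time $s=c^{-1}\log V(x,y)$ we have $P_sV(x,y)\le1+b$. Estimate the
integrand of $Q_T$ trivially before time $s$, and use the Markov property and
Lemma \ref{lln} afterwards. This gives
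$\EXP|Q_T(x,y)|\le C(\min\{T,s\}+\sqrt T)$. Condition (b) follows, because
$\sum_n\min\{1,2^{-n}s\}\le C\log(2+s)$.
\end{remark}

\section{Dissipative flows.}\label{diss}

Without (A), the cloud as a whole may move a random distance of order
$\sqrt t$. In \cite{DKK} this motion is removed with the help of a family of
random equilibrium measures. Here we center the cloud at its own mean, and
Proposition \ref{mart} applies again.

\begin{theorem}
Assume $\dim M\ge2$, conditions (B) through (E), and (\ref{energy}). Almost
surely, the image of $\nu$ under $(A_t-\nu(A_t))/\sqrt t$ converges weakly to
a centered Gaussian measure whose variance depends neither on $\theta$ nor on
$\nu$.
\end{theorem}

{\it Proof:} Once $\dim M\ge2$ is known, Section \ref{averages} uses (A) only
to provide a stationary measure which integrates $V$. By (\ref{contract}), $P$
has a unique fixed point in the complete space of probability measures
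integrating $V$. By uniqueness it is fixed by every $P_t$. So the lemmas remain
valid, with stationary measures $\pi_1$ on $M$ and $\pi_2$ on $M^{(2)}$.

Solve $Lu=\pi_1(\hat a)-\hat a$, and define $\beta$,
$N_t=\int_0^t\beta(x_s)\cdot d\theta(s)$ and $Q_t$ as before. Then
$A_t-\nu(A_t)$ differs by a bounded amount from $N_t-\nu(N_t)$, which is a
stochastic integral with a bounded integrand by the stochastic Fubini theorem.
Put $\kappa=\int\beta(x)\cdot\beta(y)\,d\pi_2$ and $\bar Q_t=Q_t-\kappa t$.
The covariation of the centered martingales at $x$ and $y$ is
\[
\iint\big[\bar Q_t(x,y)-\bar Q_t(x',y)-\bar Q_t(x,y')+\bar Q_t(x',y')\big]\,
d\nu(x')\,d\nu(y').
\]
Lemma \ref{lln} applies to $\bar Q$ and gives (b). For $x\ne y$ it also shows
that $\bar Q_t(x,y)/t\to0$ almost surely along $t=n^2$, and hence along all
$t$, because $\bar Q_t$ is Lipschitz in $t$. As $\nu$ has no atoms, Fubini's
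theorem and bounded convergence give (a) with $D=\pi_1(|\beta|^2)-\kappa$.
Q.E.D.

\end{document}
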